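\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\m}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\sz}{\mathbf{s}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\Rin}{\m{R}_{\mathrm{inner}}}
\newcommand{\Cfb}{\m{C}_{\mathrm{GenFB}}}

\begin{document}

\title{A Short Proof of the Shayevitz--Wigger Inner Bound\\
for the Broadcast Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Shayevitz--Wigger inner bound for the discrete
memoryless broadcast channel with generalized feedback, including the common
message. One coding step is applied to each of the six auxiliary random
variables in turn. The step carries some data bits, and requires some update
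bits to be delivered in the next block. Its net yield, which may be negative,
is a difference of two conditional entropies, and the rate constraints are
obtained by adding the six yields. The proof uses no typicality, no covering
or packing lemma, and no Fourier--Motzkin elimination. Marton's inner bound is
obtained as a special case rather than assumed.
\end{abstract}

\section{Introduction}

We study a discrete memoryless broadcast channel (DMBC) with two receivers, in
which every channel use also returns a symbol to the transmitter. This symbol
may be the pair of receiver outputs, a noisy copy of that pair, or any other
output of the same memoryless channel. The model is known as
\emph{generalized feedback}.

Feedback leaves the capacity region of a physically degraded DMBC
unchanged~\cite{elgamal}, but Dueck~\cite{dueck} and Kramer~\cite{kramer}
showed that it helps on other channels. Single-letter inner bounds for the
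general case were found independently by Shayevitz and Wigger~\cite{sw} and by
Venkataramanan and Pradhan~\cite{vp}. Our subject is the first of these,
\cite[Theorem~3]{sw}. Its proof analyzes three schemes: Marton's
scheme~\cite{marton,gp} with rate-splitting, a lossy Gray--Wyner scheme with
side-information and a doubly binned codebook, and a block-Markov combination
of the two. Each analysis ends with a Fourier--Motzkin elimination, and the
second must also handle the dependence that the encoder's choice creates among
the codewords. The bound in~\cite{vp} likewise rests on covering, packing, and
elimination.

In this paper we prove the theorem of~\cite{sw} from two observations.
\begin{itemize}
\item All six auxiliaries can be treated alike, one at a time. Suppose that the
transmitter draws $W^n$ knowing $E^n$, and that a receiver must recover it
knowing $D^n$. Then $W^n$ can carry $m$ data bits, provided that the receiver
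is later given $k$ update bits and $m-k$ is slightly below
$n\big(H(W|E)-H(W|D)\big)$. The sign of this quantity is immaterial, so no
distinction between channel coding and compression is needed.
\item A collection of common and private bits should be described by three
counts: the bits for Receiver~1, the bits for Receiver~2, and all the bits.
These counts are additive, and one collection fits into another whenever its
three counts are no larger.
\end{itemize}
Adding the net counts of the six steps gives the rate constraints directly,
with no auxiliary rates left to eliminate. The only coding theorem we cite is
Shannon's, for the point-to-point channel.

Our scheme keeps the block-Markov structure and backward decoding
of~\cite{sw}. Its basic tool is the Poisson matching lemma of Li and
Anantharam~\cite{la}, which builds on~\cite{le} and is reproved below. For one
receiver, our step with $k=0$ is their Gelfand--Pinsker code, and with $m=0$
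it is their Wyner--Ziv code. Liu and Li~\cite{ll} apply the lemma successively
in acyclic networks. We invoke neither their general theorem nor that of Lee
and Chung~\cite{lc}. Successive encoding at corner points, together with a
chain of blocks, was used by Mondelli et al.~\cite{mhsu} to reach Marton's
region with polar codes. Charging borrowed communication as a negative rate is
the catalytic accounting of~\cite{dhw}. Giving two receivers different
prefixes of one string is a form of nested binning~\cite{td}, and the moves in
Lemma~\ref{lem:repack} are the usual exchanges between common and private
rates, see e.g.~\cite{gea}. What we add is the decomposition of the whole
bound into six instances of one step, and the counting that makes this
possible.

Section~\ref{sec:prelim} contains two lemmas, and Section~\ref{sec:model} the
channel model. Section~\ref{sec:block} treats a single block whose update bits
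are delivered for free. Section~\ref{sec:main} states the theorem and proves
it by chaining such blocks, and Section~\ref{sec:example} gives an example.
The error probabilities are bounded in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

All alphabets are finite, logarithms are to base two, and inequalities between
vectors hold componentwise. We write $[M]=\{1,\ldots,\lfloor M\rfloor\}$,
$(x)^+=\max\{x,0\}$, and $P^n_{W|E}(w^n|e^n)=\prod_{t=1}^nP_{W|E}(w_t|e_t)$.
A conditional law given a value of probability zero is fixed arbitrarily.

A \emph{table} on a finite set $\m{A}$ is a family $T=(T_a)_{a\in\m{A}}$ of
independent exponential random variables of mean one. For a law $p$ on $\m{A}$,
let
\[
T[p]=\operatorname*{arg\,min}_{a:\,p(a)>0}\frac{T_a}{p(a)}.
\]
Ties have probability zero and are broken by a fixed rule.

A \emph{packet} is a string of bits in which each position is marked as
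intended for Receiver~1 only, for Receiver~2 only, or for both. The length and
the marks are fixed in advance and known to all terminals. For a packet $L$,
let $L^{[i]}$ be the substring of all bits intended for Receiver~$i$, the
common ones included. If $L$ has $\ell_0$ common positions and $\ell_i$
positions private to Receiver~$i$, its \emph{size} is
\[
\sz(L)=(\ell_0+\ell_1,\;\ell_0+\ell_2,\;\ell_0+\ell_1+\ell_2).
\]
Sizes add when packets are concatenated.

\subsection{Basic Lemmas}

\begin{lemma}[Matching Lemma~\cite{la}]\label{lem:match}
Let $T$ be a table on $\m{A}$, and let $p,q$ be laws on $\m{A}$. Then $T[p]$
has law $p$, and whenever $p(a),q(a)>0$,
\[
\Pr\big(T[q]\neq a\,\big|\,T[p]=a\big)\le \frac{p(a)}{q(a)}.
\]
\end{lemma}
\begin{proof}
Put $c_z=\max\{p(z)/p(a),\,q(z)/q(a)\}$ for $z\in\m{A}$, so that $c_a=1$. Up
to ties, $T[p]=T[q]=a$ holds exactly when $T_z>c_zT_a$ for all $z\ne a$. This
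event has probability
\[
\int_0^\infty e^{-t}\prod_{z\neq a}e^{-c_zt}\,dt=\frac{1}{\sum_z c_z}.
\]
Taking $q=p$ gives $\Pr(T[p]=a)=p(a)$. In general
$\sum_zc_z\le 1/p(a)+1/q(a)$, so the conditional probability that $T[q]=a$ is
at least $(1+p(a)/q(a))^{-1}\ge 1-p(a)/q(a)$.
\end{proof}

\begin{lemma}[Repacking Lemma]\label{lem:repack}
If $\sz(L)\le\sz(\bar L)$, then the bits of $L$ can be copied into positions
of $\bar L$, by a rule that depends only on the marks, so that $L^{[i]}$ can
be read off $\bar L^{[i]}$ for $i=1,2$.
\end{lemma}
\begin{proof}
Let $\ell_j$ and $\bar\ell_j$ count the positions of $L$ and $\bar L$ as
above. Unused positions are set to zero.

If $\ell_0\ge\bar\ell_0$, fill the common positions with common bits, and
treat each remaining common bit as a private bit of both receivers. There is
room, because $\ell_0-\bar\ell_0+\ell_i\le\bar\ell_i$ for $i=1,2$.

If $\ell_0<\bar\ell_0$, put every bit in a position of its own kind while such
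positions last. The number of private bits left over is
\[
(\ell_1-\bar\ell_1)^++(\ell_2-\bar\ell_2)^+
=\max\{0,\;\ell_1-\bar\ell_1,\;\ell_2-\bar\ell_2,\;
\ell_1+\ell_2-\bar\ell_1-\bar\ell_2\}\le\bar\ell_0-\ell_0,
\]
so they fit into the spare common positions.
\end{proof}

\section{Channel Model}\label{sec:model}

The channel is a conditional law $P_{Y_1Y_2\wt Y|X}$. At time $t$ the
transmitter sends $X_t$, Receiver~$i$ observes $Y_{i,t}$, and the transmitter
observes $\wt Y_t$. Given $X_t$, the messages, the code, and the entire past,
the triplet $(Y_{1,t},Y_{2,t},\wt Y_t)$ has law
$P_{Y_1Y_2\wt Y|X}(\cdot|X_t)$.

In a code of blocklength $N$, the messages $M_0,M_1,M_2$ are independent, and
$M_j$ is uniform over $[2^{NR_j}]$. The input $X_t$ is a function of
$(M_0,M_1,M_2,\wt Y^{t-1})$, and Receiver~$i$ guesses $(M_0,M_i)$ from
$Y_i^N$. The triplet $(R_0,R_1,R_2)$ is \emph{achievable} if there are such
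codes, one for each $N$, for which the probability that either receiver errs
tends to zero. The capacity region $\Cfb$ is the closure of the set of
achievable triplets.

Let $C_i=\max_{P_X}I(X;Y_i)$. We use Shannon's theorem in the following
form~\cite[Theorem~7.7.1]{ct}: for $0\le R<C_i$, there are codes of
blocklength $N$ for the channel $P_{Y_i|X}$, with at least $2^{NR}$ messages,
whose maximal error probability tends to zero as $N\to\infty$.

\section{Coding with Free Update Information}\label{sec:block}

\subsection{Setup and Achievable Region}

An \emph{assisted code} of blocklength $n$ uses finitely many independent
tables, which are known to all three terminals. The transmitter maps a
\emph{data packet} $J$ to an input sequence $X^n$. After observing $\wt Y^n$,
it produces an \emph{update packet} $K$. Receiver~$i$ is handed $K^{[i]}$ for
free, and guesses $J^{[i]}$ from $K^{[i]}$ and $Y_i^n$. The error probability
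of the code is the probability that either guess is wrong, averaged over the
tables and the channel, and maximized over the value of $J$.

Let $\m{G}$ be the set of vectors $\gv\in\mathbb{R}^3$ for which there are
assisted codes, one for each large $n$, such that the error probability tends
to zero, $K$ has $O(n)$ bits, and
\[
\frac{\sz(J)-\sz(K)}{n}\to\gv .
\]
The entries of $\gv$ may be negative.

Call $(U_0,U_1,U_2,V_0,V_1,V_2)$ and a function $f$ \emph{admissible} if
$X=f(U_0,U_1,U_2)$, the outputs have law $P_{Y_1Y_2\wt Y|X}$ given $X$, and
\begin{equation}\label{eq:markov}
(U_0,U_1,U_2)-X-(Y_1,Y_2,\wt Y)
\qquad\text{and}\qquad
(V_0,V_1,V_2)-S-(Y_1,Y_2)
\end{equation}
are Markov chains, where $S=(U_0,U_1,U_2,\wt Y)$. For an admissible choice,
define
\begin{subequations}\label{eq:abs}
\begin{align}
\alpha_i&=I(U_0,U_i;Y_i,V_i)-I(S;V_0,V_i|Y_i),\qquad i=1,2,\\
\beta&=I(U_1;U_2|U_0),\\
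\sigma&=\sum_{i=1}^2\big[I(U_i;Y_i,V_i|U_0)-I(S;V_i|V_0,Y_i)\big]-\beta
+\min_iI(U_0;Y_i,V_i)-\max_iI(S;V_0|Y_i).
\end{align}
\end{subequations}

\begin{theorem}\label{thm:block}
The set $\m{G}$ is convex. For every admissible choice, it contains
$(\alpha_1,\alpha_2-\beta,\sigma)$ and $(\alpha_1-\beta,\alpha_2,\sigma)$.
\end{theorem}
\begin{proof}
For $\gv,\gv'\in\m{G}$ and $0<\lambda<1$, run codes for $\gv$ and $\gv'$, with
independent tables, on $\lfloor\lambda n\rfloor$ and
$n-\lfloor\lambda n\rfloor$ channel uses, and concatenate their packets. This
shows that $\lambda\gv+(1-\lambda)\gv'\in\m{G}$. The scheme of
Section~\ref{sec:blockscheme} achieves the first of the two vectors.
Exchanging the receivers gives the second.
\end{proof}

\subsection{Scheme}\label{sec:blockscheme}

No term in~\eqref{eq:abs} involves both $V_1$ and $V_2$. We may therefore
replace $P_{V_1V_2|SV_0}$ by the product of its marginals.
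By~\eqref{eq:markov}, the joint law is then
\begin{equation}\label{eq:law}
P_{U_0}\,P_{U_1|U_0}\,P_{U_2|U_0U_1}\,P_{Y_1Y_2\wt Y|X}\,
P_{V_0|S}\,P_{V_1|SV_0}\,P_{V_2|SV_0},\qquad X=f(U_0,U_1,U_2).
\end{equation}
Table~\ref{tab:steps} has one row for each auxiliary $W$. It lists the
variable $E$ on which $W$ is conditioned in~\eqref{eq:law}, and, if
Receiver~$i$ decodes $W$, the variable $D_i$ that it uses to do so. The last
column evaluates
\[
g_i=H(W|E)-H(W|D_i)
\]
for each such receiver. In the last three rows we used that $H(W|E)=H(W|E,Y_i)$,
by~\eqref{eq:markov}. The symbols $E,D_i,g_i$, and $k_i,k$ below, always refer
to the row under discussion.

\begin{table}[ht]
\centering
\caption{The six steps. A dash means that the receiver skips the row.}
\label{tab:steps}
\normalsize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c||l}
$W$ & $E$ & $D_1$ & $D_2$ & \multicolumn{1}{c}{$g_i$}\\
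\hline\hline
$U_0$ & constant & $(Y_1,V_1)$ & $(Y_2,V_2)$ & $I(U_0;Y_i,V_i)$\\
$U_1$ & $U_0$ & $(Y_1,V_1,U_0)$ & -- & $I(U_1;Y_1,V_1|U_0)$\\
$U_2$ & $(U_0,U_1)$ & -- & $(Y_2,V_2,U_0)$ & $I(U_2;Y_2,V_2|U_0)-\beta$\\
\hline
$V_0$ & $S$ & $Y_1$ & $Y_2$ & $-I(S;V_0|Y_i)$\\
$V_1$ & $(S,V_0)$ & $(Y_1,V_0)$ & -- & $-I(S;V_1|V_0,Y_1)$\\
$V_2$ & $(S,V_0)$ & -- & $(Y_2,V_0)$ & $-I(S;V_2|V_0,Y_2)$
\end{tabular}
\end{table}

\subsubsection{Code Construction}
Let $m=\lceil n\max_W\log|\m{W}|\rceil$, where $\m{W}$ is the alphabet of $W$.
For each row, and each Receiver~$i$ that decodes it, put
\begin{equation}\label{eq:k}
k_i=m-\lfloor ng_i-n^{2/3}\rfloor .
\end{equation}
This is nonnegative because $g_i\le\log|\m{W}|$. (Only the differences $m-k_i$
matter. A large $m$ spares us any distinction according to the sign of $g_i$.)
Let $k$ be the largest $k_i$ in the row. Draw, independently for the six rows,
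a table $T^W$ on
\[
\{0,1\}^m\times\{0,1\}^k\times\m{W}^n .
\]
The data packet $J$ consists of six strings $J_W$ of $m$ bits each, where
$J_W$ is intended for the receivers that decode $W$. The update packet $K$
consists of six strings $K_W$. The string $K_W$ has $k$ bits, and its first
$k_i$ bits are intended for Receiver~$i$ if that receiver decodes $W$.

\subsubsection{Encoding}
The transmitter goes through the rows from top to bottom. In row $W$ it knows
$J_W$ and $E^n$, and it obtains $K_W$ and $W^n$ from
\begin{equation}\label{eq:p}
(J_W,K_W,W^n)=T^W[p],\qquad
p(j,\kappa,w^n)=\mathbf{1}\{j=J_W\}\,2^{-k}\,P^n_{W|E}(w^n|E^n).
\end{equation}
After the third row it sends $X_t=f(U_{0,t},U_{1,t},U_{2,t})$ for $t\in[n]$.
The feedback then completes $S^n$, which the last three rows require.

\subsubsection{Decoding}
Receiver~$i$ takes its rows in the order $V_0,V_i,U_0,U_i$. In this order,
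each $D_i$ consists of $Y_i$ and of auxiliaries already decoded, so the
receiver has an estimate $\hat D_i^n$. Its guess of $(J_W,K_W,W^n)$ is
$T^W[q]$, where
\begin{equation}\label{eq:q}
q(j,\kappa,w^n)=2^{-m}\,2^{-(k-k_i)}\,
\mathbf{1}\{\text{$\kappa$ and $K_W$ agree in the first $k_i$ bits}\}\,
P^n_{W|D_i}(w^n|\hat D_i^n).
\end{equation}
The four guesses of $J_W$ make up its guess of $J^{[i]}$.

\subsubsection{Analysis}
Appendix~\ref{app:block} shows that the error probability tends to zero, and
by~\eqref{eq:k} the packet $K$ has $O(n)$ bits. It remains to count. A row
decoded by both receivers contributes
$(m,m,m)-(k_1,k_2,\max\{k_1,k_2\})$ to $\sz(J)-\sz(K)$. A row decoded only by
Receiver~1 contributes $(m,0,m)-(k_1,0,k_1)$, and symmetrically for
Receiver~2. After division by $n$, the three kinds of contribution tend to
\begin{equation}\label{eq:yield}
(g_1,\,g_2,\,\min\{g_1,g_2\}),\qquad (g_1,0,g_1),\qquad (0,g_2,g_2).
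\end{equation}
We add these over Table~\ref{tab:steps}. By the chain rule, the first
coordinate of the sum is
\[
I(U_0;Y_1,V_1)+I(U_1;Y_1,V_1|U_0)-I(S;V_0|Y_1)-I(S;V_1|V_0,Y_1)=\alpha_1 ,
\]
and in the same way the second is $\alpha_2-\beta$. The third is $\sigma$,
term by term. Hence $(\alpha_1,\alpha_2-\beta,\sigma)\in\m{G}$.

\section{Main Result}\label{sec:main}

\subsection{Achievable Region}

Let $\Rin$ be the closed convex hull of the nonnegative triplets
$(R_0,R_1,R_2)$ that satisfy, for some admissible choice,
\begin{subequations}\label{eq:inner}
\begin{align}
R_0+R_1&\le\alpha_1,\\
R_0+R_2&\le\alpha_2,\\
R_0+R_1+R_2&\le\sigma,\\
2R_0+R_1+R_2&\le\alpha_1+\alpha_2-\beta .
\end{align}
\end{subequations}

\begin{theorem}[Shayevitz and Wigger {\cite[Theorem~3]{sw}}]\label{thm:main}
$\Rin\subseteq\Cfb$.
\end{theorem}

We prove the theorem in Section~\ref{sec:chain}, after two remarks.

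\begin{remark}
With $\wt Y,V_0,V_1,V_2$ constant, Theorem~\ref{thm:main} is Marton's inner
bound with a common message~\cite{marton,gp}.
\end{remark}

\begin{remark}
The proof in~\cite{sw} changes the auxiliaries when
$\sum_iI(U_i;Y_i,V_i|U_0)<\beta$. No such case arises here, because a row of
Table~\ref{tab:steps} is allowed to have a negative yield.
\end{remark}

\subsection{Scheme Achieving $\Rin$}\label{sec:chain}

Write $\rv=(r_1,r_2,r_3)=(R_0+R_1,\,R_0+R_2,\,R_0+R_1+R_2)$. A triplet that
satisfies~\eqref{eq:inner} has the following two properties.
\begin{itemize}
\item[(a)] \emph{$\rv\le\gv$ for some $\gv\in\m{G}$.} Indeed, $\alpha_1-r_1$
and $\alpha_2-r_2$ are nonnegative, and their sum is at least $\beta$. So there
is a $\lambda\in[0,1]$ with $(1-\lambda)\beta\le\alpha_1-r_1$ and
$\lambda\beta\le\alpha_2-r_2$. Then
\[
\rv\le\lambda(\alpha_1,\alpha_2-\beta,\sigma)
+(1-\lambda)(\alpha_1-\beta,\alpha_2,\sigma),
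\]
and the right-hand side is in $\m{G}$ by Theorem~\ref{thm:block}.
\item[(b)] \emph{$r_i\le C_i$ for $i=1,2$.} Indeed,
$I(U_0,U_i;V_i|Y_i)\le I(S;V_0,V_i|Y_i)$, so
$\alpha_i\le I(U_0,U_i;Y_i)\le I(X;Y_i)$.
\end{itemize}
Both properties are preserved by convex combinations, and $\Cfb$ is closed. It
thus suffices to show that every nonnegative triplet with these properties is
in $\Cfb$. If $r_1=0$ or $r_2=0$, at most one receiver has a message, and the
claim follows from~(b) and Shannon's theorem. So assume that $r_1,r_2>0$. Then
also $r_3>0$ and, by~(b), $C_1,C_2>0$.

\subsubsection{Code Construction}
Take assisted codes for $\gv$, with error probabilities $\epsilon_n\to0$ and
update packets of at most $cn$ bits. Fix an integer
$\gamma>c/\min\{C_1,C_2\}$, a number $\theta\in(0,1)$, and a positive integer
$B$. We use $B$ blocks of length $n$, followed by one block of length
$2\gamma n$. Each of the first $B$ blocks runs the assisted code with its own
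independent tables.

The fresh data of block $b\in[B]$ form a packet $M_{(b)}$, with
$\lfloor n\theta R_0\rfloor$ common bits and $\lfloor n\theta R_i\rfloor$ bits
private to Receiver~$i$. Its size is at most $n\theta\rv$. Since
$0<\rv\le\gv$, every entry of $\theta\rv$ is strictly below the corresponding
entry of $\gv$. Hence, for all large $n$,
\begin{equation}\label{eq:fit}
\sz(M_{(b)})+\sz(K)\le\sz(J).
\end{equation}

\subsubsection{Encoding}
Let $K_{(0)}$ be the all-zero update packet. In block $b\in[B]$ the transmitter
repacks $(M_{(b)},K_{(b-1)})$ into a data packet $J_{(b)}$, which is possible
by~\eqref{eq:fit} and Lemma~\ref{lem:repack}. It sends $J_{(b)}$ with the
assisted code, and at the end of the block it computes the update packet
$K_{(b)}$.

In the last block it sends all of $K_{(B)}$ to Receiver~1 and then to
Receiver~2, each time with a point-to-point code of length $\gamma n$. The
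rate of these codes is at most $c/\gamma<\min\{C_1,C_2\}$.

\subsubsection{Decoding}
Receiver~$i$ decodes $K_{(B)}$ from the last block. For $b=B,\ldots,1$, it then
applies the assisted decoder to its block-$b$ outputs and its estimate of
$K_{(b)}^{[i]}$. From the resulting guess of $J_{(b)}^{[i]}$ it reads off
$M_{(b)}^{[i]}$ and $K_{(b-1)}^{[i]}$.

\subsubsection{Analysis}
Appendix~\ref{app:chain} shows that this scheme achieves
$\theta'(R_0,R_1,R_2)$ whenever $0<\theta'<\theta B/(B+2\gamma)$. Since
$\gamma$ depends on neither $B$ nor $\theta$, we can take $\theta'$ arbitrarily
close to one. Hence $(R_0,R_1,R_2)\in\Cfb$, which proves
Theorem~\ref{thm:main}.

\section{Example}\label{sec:example}

In Dueck's channel~\cite{dueck}, the input is a triplet of bits
$(X_0,X_1,X_2)$ and $Y_i=(X_0,X_i\oplus Z)$, where $Z$ is an independent fair
bit. Let $\wt Y=(Y_1,Y_2)$. Choose $U_j=X_j$ to be independent fair bits, and
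$V_0=V_1=V_2=Z$. By~\eqref{eq:yield}, the rows $U_0,U_1,U_2$ yield $(1,1,1)$,
$(1,0,1)$, and $(0,1,1)$. The row $V_0$ yields $(-1,-1,-1)$, since one
description of the noise serves both receivers. The last two rows yield zero.
The sum is $(1,1,2)$ and $\beta=0$, so~\eqref{eq:inner} reduces to
$R_0+R_1\le1$ and $R_0+R_2\le1$. This is the feedback capacity region of the
channel.

\appendices

\section{Analysis of the Assisted Code}\label{app:block}

Fix the value of $J$. Let the \emph{transcript} $\Omega$ consist of the six
triplets selected in~\eqref{eq:p} and the outputs $(Y_1^n,Y_2^n,\wt Y^n)$. A
possible value $\omega$ specifies, for each row, the law $p_W$ used
in~\eqref{eq:p} and the selected triplet $a_W$. It also specifies the input
$x^n$ and the outputs $(y_1^n,y_2^n,\wt y^n)$.

Following the encoder row by row, we see that $\Omega=\omega$ holds exactly
when $T^W[p_W]=a_W$ for all six rows and the outputs are those in $\omega$. For
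fixed $\omega$, each of the six conditions concerns only its own table. The
first three force the input to be $x^n$, and given the tables and the input,
the outputs follow the channel law. So for any event $\m{H}$ that depends only
on the tables,
\begin{equation}\label{eq:factor}
\Pr(\m{H},\,\Omega=\omega)
=\Pr\Big(\m{H}\cap\bigcap_W\{T^W[p_W]=a_W\}\Big)
\prod_{t=1}^nP_{Y_1Y_2\wt Y|X}(y_{1,t},y_{2,t},\wt y_t|x_t).
\end{equation}
As the tables are independent, this has two consequences.
\begin{itemize}
\item[(i)] The auxiliary sequences and the outputs are exactly i.i.d.\ with
law~\eqref{eq:law}. To see this, let $\m{H}$ be the sure event, use
$\Pr(T^W[p_W]=a_W)=p_W(a_W)$ from Lemma~\ref{lem:match}, and sum over the
strings $K_W$.
\item[(ii)] Given $\Omega=\omega$, the table $T^W$ has the same law as it has
given only that $T^W[p_W]=a_W$.
\end{itemize}

Consider a row $W$ and a Receiver~$i$ that decodes it. Let $q^*$ be the
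law~\eqref{eq:q} with the true sequence $D_i^n$ in place of $\hat D_i^n$, and
let $\m{E}_{W,i}$ be the event that $T^W[q^*]\neq(J_W,K_W,W^n)$. At the first
row in which a receiver errs, its estimate $\hat D_i^n$ is still correct. So a
decoding error implies one of the eight events $\m{E}_{W,i}$.

The law $q^*$ is determined by the transcript, and by~(i) it gives positive
probability to the selected triplet. By~(ii) and Lemma~\ref{lem:match},
$\Pr(\m{E}_{W,i}\,|\,\Omega)$ is at most the ratio of $p$ to $q^*$ at that
triplet. By~\eqref{eq:p} and~\eqref{eq:q}, this ratio is $2^{\Delta}$, where
\[
\Delta=m-k_i+\sum_{t=1}^n\log\frac{P_{W|E}(W_t|E_t)}{P_{W|D_i}(W_t|D_{i,t})}.
\]
By~(i), the summands are i.i.d.\ and bounded, with mean $-g_i$. Thus,
by~\eqref{eq:k}, $\Delta$ has mean at most $-n^{2/3}$ and variance $O(n)$.
Chebyshev's inequality gives
\[
\Pr(\m{E}_{W,i})\le 2^{-n^{2/3}/2}+\Pr\big(\Delta>-n^{2/3}/2\big)=O(n^{-1/3}).
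\]
The bound does not depend on $J$, and a union bound over the eight events
completes the analysis.

\section{Analysis of the Block-Markov Scheme}\label{app:chain}

Fix the values of $M_{(1)},\ldots,M_{(B)}$. For $b\in[B]$, let $\m{F}_b$ be the
event that, for some $i$, the block-$b$ assisted decoder fails to return
$J_{(b)}^{[i]}$ when it is given the \emph{true} string $K_{(b)}^{[i]}$. Let
$\m{F}_{B+1}$ be the event that one of the two point-to-point codes fails. If
none of these events occurs, backward induction on $b$ shows that both
receivers recover all their bits.

Condition on the tables and outputs of blocks $1,\ldots,b-1$. This fixes
$J_{(b)}$, and changes neither the law of the block-$b$ tables nor the channel
law. Hence $\Pr(\m{F}_b)\le\epsilon_n$ for $b\in[B]$. Likewise,
$\Pr(\m{F}_{B+1})$ is at most the sum of the maximal error probabilities of
the two point-to-point codes. For fixed $B$, the total error probability is
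therefore at most $B\epsilon_n+o(1)$, which tends to zero uniformly in the
data.

Now let $0<\theta'<\theta B/(B+2\gamma)$. Given a blocklength $N$, take
$n=\lfloor N/(B+2\gamma)\rfloor$ and leave the remaining channel uses idle. For
large $N$ we have $N\theta'R_j\le B\lfloor n\theta R_j\rfloor$ for $j=0,1,2$,
with both sides zero if $R_j=0$. So messages from $[2^{N\theta'R_j}]$ can be
written into the packets $M_{(b)}$. Finally, some realization of the tables
has an error probability, averaged over the messages, that is no larger than
its mean over the tables. Fixing it gives a deterministic code as in
Section~\ref{sec:model}. Thus $\theta'(R_0,R_1,R_2)$ is achievable.

\begin{thebibliography}{99}

\bibitem{elgamal}
A.~El~Gamal, ``The feedback capacity of degraded broadcast channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{dueck}
G.~Dueck, ``Partial feedback for two-way and broadcast channels,''
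\emph{Information and Control}, vol.~46, no.~1, 1980.

\bibitem{kramer}
G.~Kramer, ``Capacity results for the discrete memoryless network,''
\emph{IEEE Trans. Inf. Theory}, vol.~49, no.~1, 2003.

\bibitem{sw}
O.~Shayevitz and M.~Wigger, ``On the capacity of the discrete memoryless
broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59,
no.~3, 2013. arXiv:1012.6012.

\bibitem{vp}
R.~Venkataramanan and S.~S.~Pradhan, ``An achievable rate region for the
broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59,
no.~10, 2013. arXiv:1105.2311.

\bibitem{marton}
K.~Marton, ``A coding theorem for the discrete memoryless broadcast channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, 1979.

\bibitem{gp}
S.~I.~Gel'fand and M.~S.~Pinsker, ``Capacity of a broadcast channel with one
deterministic component,'' \emph{Probl. Inf. Transm.}, vol.~16, no.~1, 1980.

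\bibitem{la}
C.~T.~Li and V.~Anantharam, ``A unified framework for one-shot achievability
via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67,
no.~5, 2021. arXiv:1812.03616.

\bibitem{le}
C.~T.~Li and A.~El~Gamal, ``Strong functional representation lemma and
applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64,
no.~11, 2018.

\bibitem{ll}
Y.~Liu and C.~T.~Li, ``One-shot coding over general noisy networks,''
arXiv:2402.06021, 2024.

\bibitem{lc}
S.-H.~Lee and S.-Y.~Chung, ``A unified approach for network information
theory,'' arXiv:1401.6023, 2014.

\bibitem{mhsu}
M.~Mondelli, S.~H.~Hassani, I.~Sason, and R.~Urbanke, ``Achieving Marton's
region for broadcast channels using polar codes,'' \emph{IEEE Trans. Inf.
Theory}, vol.~61, no.~2, 2015. arXiv:1401.6060.

\bibitem{dhw}
I.~Devetak, A.~W.~Harrow, and A.~Winter, ``A resource framework for quantum
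Shannon theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.
arXiv:quant-ph/0512015.

\bibitem{td}
C.~Tian and S.~N.~Diggavi, ``Side-information scalable source coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

\bibitem{gea}
A.~A.~Gohari, A.~El~Gamal, and V.~Anantharam, ``On Marton's inner bound for
the general broadcast channel,'' arXiv:1006.5166, 2010.

\bibitem{ct}
T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\end{thebibliography}

\end{document}
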